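\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\vecone}{\boldsymbol{1}}
\newcommand{\cW}{\mathcal{W}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\let\eps=\varepsilon

\title{Quasi-random words and word limits via partial sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A long binary word can be described by the distribution of its letters over intervals or by the frequencies of its subsequences. H\`an, Kiwi and Pavez-Sign\'e related the two descriptions. They showed that subsequences of length three detect quasi-randomness, and that the limits of word sequences are exactly the measurable functions $f:[0,1]\to[0,1]$.

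We give short, elementary proofs of both results. For the first we telescope the cubes of the centered partial sums of the word, which also lowers the constant in the theorem from $42$ to $5$. For the second, one expectation recovers the primitive of $f$ from its subsequence densities. This yields existence and uniqueness of the limit together, without compactness, moment problems or polynomial approximation.
\end{abstract}
\maketitle

\section{Introduction}
The theory of quasi-randomness seeks a few statistics which force a structure to resemble a random one. Its model is the theorem of Chung, Graham and Wilson~\cite{CGW} for graphs, which has counterparts for subsets of $\ZZ_n$~\cite{CGZn} and permutations~\cite{Cooper}. Limit theories ask the broader question of what all such statistics determine. The answer is a graphon in the case of graphs~\cite{LS} and a permuton in the case of permutations~\cite{HKMRS}.

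H\`an, Kiwi and Pavez-Sign\'e~\cite{HKP} developed both subjects for words. Limits of words had also arisen as Martin boundaries in the work of Choi and Evans~\cite{CE} and Gerstenberg~\cite{Ger}, and they were recently studied by Kenyon~\cite{Ken}.

\medskip
In this paper we simplify the proofs of the two results which give~\cite{HKP} its title: the characterization of quasi-random words and the description of word limits. Beyond elementary probability, these two proofs rely on a single external result, Lebesgue's theorem that a Lipschitz function is the integral of its derivative.

\section{Main contributions}
All words are over the alphabet $\{0,1\}$, and our notation is that of~\cite{HKP}. For $\bw\in\{0,1\}^n$ and $\bu\in\{0,1\}^\ell$, let $\binom{\bw}{\bu}$ count the tuples $i_1<\dots<i_\ell$ with $w_{i_1}\dots w_{i_\ell}=\bu$, and let $\|\bu\|_1$ be the number of ones in $\bu$. The expression $a=b\pm c$ stands for $|a-b|\le c$.

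\subsection{Quasi-random words}
Call $\bw\in\{0,1\}^n$ \emph{$(d,\eps)$-uniform} if $\sum_{i\in I}w_i=d|I|\pm\eps n$ for all intervals $I\subseteq[n]$. The following is~\cite[Theorem~1]{HKP}, where it is stated for sufficiently large $n$ and with the constants $5$ and $42$ in place of $2$ and $5$.

\begin{theorem}\label{thm:qr}
Let $\eps>0$, $d\in[0,1]$ and $\bw\in\{0,1\}^n$ with $n\ge1/\eps$.
\begin{itemize}
\item If $\bw$ is $(d,\eps)$-uniform, then all $\ell\ge1$ and $\bu\in\{0,1\}^\ell$ satisfy
\[\tbinom{\bw}{\bu}=d^{\|\bu\|_1}(1-d)^{\ell-\|\bu\|_1}\tbinom n\ell\pm2\eps n^\ell.\]
\item The word $\bw$ is $(d,5\eps^{1/3})$-uniform provided that all $\bu\in\{0,1\}^3$ satisfy
\[\tbinom{\bw}{\bu}=d^{\|\bu\|_1}(1-d)^{3-\|\bu\|_1}\tbinom n3\pm\eps n^3.\]
\end{itemize}
\end{theorem}

The substance lies in the second part. The proof in~\cite{HKP} uses a stability version of the Cauchy--Schwarz inequality to place most partial sums of $\bw$ near some line. It then has to treat the exceptional indices and identify the slope. A remark in~\cite[Section~6]{HKP} gives a second argument for limit objects, with no error bound: if $F$ is the primitive of the limit, then densities of length three determine $\int_0^1(F(x)-d\cdot x)^2\diff x$. Similar identities underlie Lehmann's two-sample test, see~\cite{ELT}.

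We use the same sum of squares, but subtract $d$ from every letter at the outset and compare the squares with the increments of the \emph{cubes} of the partial sums. The outcome is one inequality, Lemma~\ref{lem:cube}, which holds for every word and bounds all its partial sums at once.

For completeness we also derive the list of equivalent properties in~\cite[Theorem~2]{HKP}. Let $\Gamma(\bw)$ be the digraph on $\ZZ_{2n}$ with an arc from $v$ to $v+i$ whenever $w_i=1$. An \emph{induced $\bu$-walk} is a sequence of vertices with successive differences $1\le i_1<\dots<i_\ell\le n$ whose $k$-th step is an arc exactly when $u_k=1$.

\begin{theorem}\label{thm:list}
Let $d\in[0,1]$ and let $\bw_n\in\{0,1\}^n$ have $dn+o(n)$ ones. Writing $\bw_n[j]$ for the $j$-th letter of $\bw_n$, each of the following statements implies all the others.
\begin{itemize}
\item (Uniformity) The words $\bw_n$ are $(d,o(1))$-uniform.
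\item (Counting) $\binom{\bw_n}{\bu}=d^{\|\bu\|_1}(1-d)^{\ell-\|\bu\|_1}\binom n\ell+o(n^\ell)$ for each $\ell$ and $\bu\in\{0,1\}^\ell$.
\item (Minimizer) The preceding estimate holds for $\ell=3$.
\item (Exponential sums) $\sum_j\bw_n[j]e^{2\pi ikj/n}=o(n)$ for each integer $k\ge1$.
\item (Equidistribution) $\frac1n\sum_j\bw_n[j]\varphi(j/n)\to d\int\varphi$ for each Lipschitz $\varphi:\RR/\ZZ\to\CC$.
\item (Cayley graph) $\Gamma(\bw_n)$ has $d^{\|\bu\|_1}(1-d)^{3-\|\bu\|_1}2n\binom n3+o(n^4)$ induced $\bu$-walks for each $\bu\in\{0,1\}^3$.
\end{itemize}
\end{theorem}

\subsection{Convergent word sequences and word limits}
The density of $\bu\in\{0,1\}^\ell$ in a word $\bw$ of length $n\ge\ell$ is $t(\bu,\bw)=\binom{\bw}{\bu}/\binom n\ell$. Let $\cW$ consist of the Lebesgue measurable functions $f:[0,1]\to[0,1]$, taken up to equality almost everywhere. For $f\in\cW$ put $f^1=f$, $f^0=1-f$ and
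\begin{equation}\label{eq:density}
t(\bu,f)=\ell!\int_{0\le x_1<\dots<x_\ell\le1}\prod_{j\in[\ell]}f^{u_j}(x_j)\diff x_1\dots\diff x_\ell.
\end{equation}
As in~\cite{HKP}, the lengths in a word sequence $(\bw_n)_{n\to\infty}$ are assumed to tend to infinity. The sequence is \emph{convergent} if $t(\bu,\bw_n)$ has a limit for every $\bu$, and it \emph{converges to $f$} if this limit is always $t(\bu,f)$. The limit theorem~\cite[Theorem~3]{HKP} is the following.

\begin{theorem}\label{thm:limits}\mbox{}
\begin{itemize}
\item Every convergent word sequence converges to some $f\in\cW$, and $f$ is determined up to a null set.
\item Every $f\in\cW$ is the limit of a word sequence.
\end{itemize}
\end{theorem}

The proof in~\cite{HKP} passes through three notions of convergence. It uses the Stone--Weierstrass theorem for uniqueness; Bernstein polynomials and the theorems of Prokhorov and Radon--Nikodym for existence; and Chernoff's bound with the Borel--Cantelli lemma for the second part. Gerstenberg~\cite{Ger} treats general alphabets by means of exchangeability, couplings and Wasserstein distances. The briefest treatment we know is Kenyon's~\cite[Section~2]{Ken}. It quotes the Hausdorff moment theorem, takes weak compactness and the weak continuity of densities as known, and does not address the second part.

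We replace these tools by two explicit estimates, each proved in one paragraph. The first, Lemma~\ref{lem:mean}, compares $f$ with the average of the words sampled from it. In qualitative form this inversion is part of~\cite[Theorem~2]{Ger}, and related sampling arguments appear for permutons~\cite{HKMRS} and for monotone paths~\cite{CDNX}. Our point is that the variance of a binomial variable bounds the error uniformly in $f$, so that the primitives associated with a convergent sequence are immediately Cauchy. The second estimate, Lemma~\ref{lem:count}, is the counting lemma of~\cite{HKP} with $\ell^2$ improved to $\ell$. Words with a prescribed limit are then obtained by rounding.

\subsection{Organization}
Theorems~\ref{thm:qr} and~\ref{thm:list} are proved in Section~\ref{sec:qr} and Theorem~\ref{thm:limits} in Section~\ref{sec:limits}. The two sections are independent. In Section~\ref{sec:final} we check that the exponent $1/3$ is optimal. We do not revisit the applications and extensions given in~\cite{HKP}.

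\section{Quasi-randomness}\label{sec:qr}
Throughout this section, given $\bw\in\{0,1\}^n$ and $d\in[0,1]$, we write
\[z_i=w_i-d\qquad\text{and}\qquad S_k=z_1+\dots+z_k.\]
Thus $|z_i|\le1$ and $S_0=0$, and $\bw$ is $(d,\eps)$-uniform exactly when $|S_k-S_m|\le\eps n$ for all $0\le k,m\le n$. We begin with the inequality behind the second part of Theorem~\ref{thm:qr}.

\begin{lemma}\label{lem:cube}
For every $0\le m\le n$,
\[|S_m|^3\le 6\sum_{\bu\in\{0,1\}^3}(u_1-d)(u_2-d)\binom{\bw}{\bu}+3n^2.\]
\end{lemma}
\begin{proof}
Fix $k\in[n]$. We have $|S_{k-1}|\le k-1$ and $S_{k-1}^2\le2\sum_{i<j<k}z_iz_j+k-1$. Expanding $S_k^3=(S_{k-1}+z_k)^3$ therefore gives
\[|S_k^3-S_{k-1}^3|\le3S_{k-1}^2+3|S_{k-1}|+1\le6\sum_{i,j\,:\,i<j<k}z_iz_j+6k-5.\]
Summing over $k$, we get
\[|S_m|^3\le\sum_{k\in[n]}|S_k^3-S_{k-1}^3|\le6\sum_{1\le i<j<k\le n}z_iz_j+3n^2.\]
Now group the triples $i<j<k$ according to the word $\bu=w_iw_jw_k$.
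\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:qr})]
For the second part, substitute the assumed counts into Lemma~\ref{lem:cube}. The main terms cancel, because $(u_1-d)(u_2-d)$ has mean zero when the letters of $\bu$ are independent with mean $d$. Since $\sum_{\bu\in\{0,1\}^3}|u_1-d||u_2-d|=2$, we are left with
\[|S_m|^3\le12\eps n^3+3n^2\le15\eps n^3\qquad\text{for all }m.\]
Hence $|S_k-S_m|\le2(15\eps)^{1/3}n\le5\eps^{1/3}n$ for all $k,m$.

The first part is the usual telescoping argument, which is also the one used in~\cite{HKP}. Let $p_j(s)=s$ if $u_j=1$ and $p_j(s)=1-s$ otherwise, so that
\[\binom{\bw}{\bu}=\sum_{i_1<\dots<i_\ell}p_1(w_{i_1})\cdots p_\ell(w_{i_\ell}).\]
Replacing $p_j(w_{i_j})$ by $p_j(d)$ for $j=1,\dots,\ell$ in turn transforms this sum into the claimed main term. In the $j$-th step, fix the indices other than $i_j$. Then $i_j$ ranges over an interval $I$ and the other factors are constants in $[0,1]$, so this portion of the sum changes by at most $|\sum_{i\in I}z_i|\le\eps n$. The total change is at most $\ell\binom n{\ell-1}\eps n\le2\eps n^\ell$.
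\end{proof}

The remaining equivalences follow from the classical argument for Weyl's criterion; see also~\cite{Cooper}.

\begin{proof}[Proof (of Theorem~\ref{thm:list})]
The first three properties are equivalent by Theorem~\ref{thm:qr}. An induced $\bu$-walk is specified by its first vertex and its differences, so there are $2n\binom{\bw_n}{\bu}$ of them and the Cayley graph property restates Minimizer.

Define $z_j$ and $S_k$ from $\bw_n$. If $\varphi$ is $L$-Lipschitz, summation by parts gives
\[\Big|\sum_{j\in[n]}z_j\varphi(j/n)\Big|\le(\|\varphi\|_\infty+L)\max_k|S_k|.\]
As $\frac1n\sum_j\varphi(j/n)\to\int\varphi$, Uniformity implies Equidistribution, of which Exponential sums is a special case.

Finally, Exponential sums, their complex conjugates and the hypothesis $S_n=o(n)$ show that $\sum_jz_jp(j/n)=o(n)$ for every trigonometric polynomial $p$. Comparing Riemann sums, we obtain for each $x\in[0,1]$
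\[\limsup_{n\to\infty}\tfrac1n|S_{\lfloor xn\rfloor}|\le\int_0^1|\vecone_{[0,x]}-p|.\]
Trigonometric polynomials are dense in $L^1([0,1])$, so the left side is zero. Taking $x=0,\frac1r,\dots,1$ and using $|z_j|\le1$ gives $\max_k|S_k|\le n/r+o(n)$ for every $r$, which is Uniformity.
\end{proof}

\section{Limits of word sequences}\label{sec:limits}
In this section we prove Theorem~\ref{thm:limits}. After interpreting densities as probabilities, we show that the densities of a function control its primitive, and conversely. The theorem is deduced at the end.

\subsection{Random words}
A word $\bw$ of length $n$ defines the step function $f_{\bw}(x)=w_{\lceil nx\rceil}$ in $\cW$. Capital letters denote primitives: $F(x)=\int_0^xf$, and likewise $G$ for $g$ and $F_{\bw}$ for $f_{\bw}$. In particular, $F_{\bw}(k/n)=(w_1+\dots+w_k)/n$. The primitive of any $f\in\cW$ satisfies
\begin{equation}\label{eq:path}
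F(0)=0\qquad\text{and}\qquad0\le F(y)-F(x)\le y-x\quad\text{for }x\le y.
\end{equation}
Conversely, by Lebesgue's theorem~\cite[Section~3.5]{Folland}, a function $F$ on $[0,1]$ satisfying~\eqref{eq:path} is the primitive of exactly one element of $\cW$, namely $F'$.

Following~\cite{HKP}, an \emph{$f$-random letter} is a pair $(X,Y)$ in which the position $X$ is uniform in $[0,1]$ and the value $Y\in\{0,1\}$ satisfies $\PP(Y=1\mid X)=f(X)$. Take $\ell$ independent such letters $(X_j,Y_j)$ and read their values in order of position. By~\eqref{eq:density}, the resulting word $\sub(\ell,f)$ equals $\bu$ with probability $t(\bu,f)$.

Except with probability at most $\binom\ell2/n$, the numbers $\lceil nX_j\rceil$ are distinct, and given this event they form a uniformly random $\ell$-subset of $[n]$. Hence, for $\bw$ of length $n\ge\ell$,
\begin{equation}\label{eq:step}
t(\bu,f_{\bw})=t(\bu,\bw)\pm\tbinom\ell2/n.
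\end{equation}

\subsection{From densities to primitives}
The variance estimate below is the one in Bernstein's proof of the Weierstrass theorem, applied here to a random function.

\begin{lemma}\label{lem:mean}
For $f\in\cW$, $x\in[0,1]$ and $\ell\ge1$,
\[F(x)=\sum_{\bu\in\{0,1\}^\ell}t(\bu,f)F_{\bu}(x)\pm\frac1{2\sqrt\ell}.\]
\end{lemma}
\begin{proof}
Let $\bU=\sub(\ell,f)$, so that the sum is $\EE F_{\bU}(x)$, and let $N$ be the number of $j$ with $X_j\le x$. These $j$ supply the first $N$ letters of $\bU$. Hence
\[F_{\bU}(N/\ell)=\frac1\ell\sum_{j\in[\ell]}Y_j\vecone\{X_j\le x\},\]
which has mean $F(x)$. Since $F_{\bU}$ is $1$-Lipschitz and $N$ is binomial with parameters $\ell$ and $x$,
\[|F(x)-\EE F_{\bU}(x)|\le\EE|N/\ell-x|\le\sqrt{x(1-x)/\ell}\le\frac1{2\sqrt\ell}.\qedhere\]
\end{proof}

As $0\le F_{\bu}\le1$, it follows that for all $f,g\in\cW$ and $\ell\ge1$
\begin{equation}\label{eq:inverse}
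\|F-G\|_\infty\le\sum_{\bu\in\{0,1\}^\ell}|t(\bu,f)-t(\bu,g)|+\frac1{\sqrt\ell}.
\end{equation}

\subsection{From primitives to densities}
Let $d_\Box(f,g)$ be the supremum of $|\int_I(f-g)|$ over all intervals $I\subseteq[0,1]$, and note that $d_\Box(f,g)\le2\|F-G\|_\infty$. We use Lindeberg's device of exchanging one random variable at a time.

\begin{lemma}\label{lem:count}
Any $f,g\in\cW$ and $\bu\in\{0,1\}^\ell$ satisfy $|t(\bu,f)-t(\bu,g)|\le\ell\cdot d_\Box(f,g)$.
\end{lemma}
\begin{proof}
Replace the $\ell$ independent $f$-random letters by $g$-random letters, one by one. When $(X,Y)$ is replaced, condition on the other $\ell-1$ letters, and let $\bv$ be the word they spell. The whole word is $\bu$ exactly when $X$ has rank $i$ and $Y=u_i$, for some $i$ such that deleting the $i$-th letter of $\bu$ leaves $\bv$. For $i<j$, deleting the $i$-th or the $j$-th letter gives the same word if and only if $u_i=\dots=u_j$. So the admissible ranks, if any, are consecutive and share one value $a$. Up to a null set, the event is thus $\{X\in I,\ Y=a\}$ for a possibly empty interval $I$. Its conditional probability changes from $\int_If^a$ to $\int_Ig^a$, that is, by at most $d_\Box(f,g)$. Averaging and summing over the $\ell$ steps proves the lemma.
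\end{proof}

\subsection{Existence, uniqueness and words from limits}
We now combine the two estimates.

\begin{proof}[Proof (of Theorem~\ref{thm:limits})]
Let $(\bw_n)_{n\to\infty}$ be convergent. By~\eqref{eq:step} and~\eqref{eq:inverse},
\[\limsup_{m,n\to\infty}\|F_{\bw_m}-F_{\bw_n}\|_\infty\le\frac1{\sqrt\ell}\qquad\text{for every }\ell.\]
Hence $F_{\bw_n}$ converges uniformly. The limit inherits~\eqref{eq:path}, so it is the primitive $F$ of some $f\in\cW$. By Lemma~\ref{lem:count} and~\eqref{eq:step}, the sequence converges to $f$. If it also converges to $g$, then $f$ and $g$ have the same densities. Letting $\ell\to\infty$ in~\eqref{eq:inverse} gives $F=G$, so $f=g$ almost everywhere.

For the second part, given $f\in\cW$, let $\bw_n$ have the letters
\[\big\lfloor nF(\tfrac kn)\big\rfloor-\big\lfloor nF(\tfrac{k-1}n)\big\rfloor,\qquad k\in[n],\]
which lie in $\{0,1\}$ by~\eqref{eq:path}.\footnote{For constant $f$ this is the classical construction of mechanical words, see~\cite[Chapter~2]{Lothaire}.} Then $F_{\bw_n}(k/n)=\lfloor nF(k/n)\rfloor/n$ for all $k$. As $F_{\bw_n}-F$ is $1$-Lipschitz, we get $\|F_{\bw_n}-F\|_\infty\le2/n$. By Lemma~\ref{lem:count} and~\eqref{eq:step} again, $(\bw_n)_{n\to\infty}$ converges to $f$.
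\end{proof}

\begin{remark}
The same proof shows that a sequence in $\cW$ converges in $d_\Box$ if and only if all its densities converge. By a diagonal argument every sequence has such a subsequence. Thus the compactness of $(\cW,d_\Box)$, which is a step of the proof in~\cite{HKP}, is here a consequence.
\end{remark}

\section{Concluding remarks}\label{sec:final}
We close by noting that two of our estimates are sharp. The factor $\ell$ in Lemma~\ref{lem:count} cannot be lowered, as shown by $\bu=1\dots1$, $f=1$ and $g=1-\delta$ with $\delta\to0$.

Nor can the exponent $1/3$ in Theorem~\ref{thm:qr} be raised. To see this, we rescale the example used in~\cite{HKP} to show that length two does not suffice. For $g=\vecone_{[1/4,3/4]}$, the words $\sub(1,g)$ and $\sub(2,g)$ are uniformly distributed. Given $0<\delta<1$, let $f(x)=g(x/\delta)$ for $x\le\delta$ and $f(x)=1/2$ otherwise. Conditioned on at most two of the three positions lying in $[0,\delta]$, the word $\sub(3,f)$ is uniformly distributed. Hence $t(\bu,f)=\frac18\pm\delta^3$ for all $\bu\in\{0,1\}^3$. For large $n$, the words obtained by rounding $F$ therefore satisfy the hypothesis of the second part of Theorem~\ref{thm:qr} with $d=\frac12$ and $\eps=\delta^3$. Yet they contain $\delta n/2-O(1)$ consecutive ones, so they are not $(\frac12,\frac15\eps^{1/3})$-uniform. We have not determined the best constant, which thus lies between $\frac15$ and $5$.

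\begin{thebibliography}{99}

\bibitem{CDNX}
J.~Chang, N.~Duffield, H.~Ni and W.~Xu,
\emph{Signature inversion for monotone paths}, arXiv:1612.04454 (2016).

\bibitem{CE}
H.~S.~Choi and S.~N.~Evans,
\emph{Doob--Martin compactification of a Markov chain for growing random words sequentially}, arXiv:1605.03512 (2016).

\bibitem{CGZn}
F.~R.~K.~Chung and R.~L.~Graham,
\emph{Quasi-random subsets of $\ZZ_n$}, J. Combin. Theory Ser. A 61 (1992), 64--86.

\bibitem{CGW}
F.~R.~K.~Chung, R.~L.~Graham and R.~M.~Wilson,
\emph{Quasi-random graphs}, Combinatorica 9 (1989), 345--362.

\bibitem{Cooper}
J.~N.~Cooper,
\emph{Quasirandom permutations}, J. Combin. Theory Ser. A 106 (2004), 123--143.

\bibitem{ELT}
C.~Even-Zohar, T.~Lakrec and R.~J.~Tessler,
\emph{Spectral analysis of word statistics}, arXiv:2012.00742 (2020).

\bibitem{Folland}
G.~B.~Folland,
\emph{Real Analysis}, 2nd ed., Wiley, 1999.

\bibitem{Ger}
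J.~Gerstenberg,
\emph{General erased-word processes: product-type filtrations, ergodic laws and Martin boundaries}, arXiv:1712.00384 (2017).

\bibitem{HKP}
H.~H\`an, M.~Kiwi and M.~Pavez-Sign\'e,
\emph{Quasi-random words and limits of word sequences}, arXiv:2003.03664 (2020).

\bibitem{HKMRS}
C.~Hoppen, Y.~Kohayakawa, C.~G.~Moreira, B.~R\'ath and R.~M.~Sampaio,
\emph{Limits of permutation sequences}, J. Combin. Theory Ser. B 103 (2013), 93--113.

\bibitem{Ken}
R.~Kenyon,
\emph{Patterns in sequences}, arXiv:2601.04078 (2026).

\bibitem{Lothaire}
M.~Lothaire,
\emph{Algebraic Combinatorics on Words}, Cambridge University Press, 2002.

\bibitem{LS}
L.~Lov\'asz and B.~Szegedy,
\emph{Limits of dense graph sequences}, J. Combin. Theory Ser. B 96 (2006), 933--957.

\end{thebibliography}

\end{document}
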